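\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\emp}{\emptyset}
\newcommand{\Sig}{\Sigma}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\noin}{\noindent}

\title{Exact Trade-offs and Binary Witnesses\\ for Suffix-Free Regular Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Brzozowski and Szyku{\l}a proved that no suffix-free regular language with $n\ge4$ quotients meets the complexity bounds for both star and reversal.
We determine the exact trade-off between the quotient complexities of star, product and reversal of a suffix-free language $L$.
In particular, $(\kappa(L^*)-1)(\kappa(L^R)-1)\le (n-1)2^{n-2}$, with equality at both ends of the range and tightness within a factor of four in between.
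We also settle the questions about alphabets that they left open.
For $m,n\ge3$, the bound $(m-1)2^{n-2}+1$ for product is met by binary languages if and only if $m\ge5$ or $n=3$.
Nevertheless, a single stream that meets the bounds for both star and product needs three letters.
Finally, we show that the complexity of reversal of binary suffix-free languages is
$2^{\,n-(\ln 2+o(1))\sqrt{n/\ln n}}$,
and that binary languages follow the whole trade-off between star and reversal up to a factor $2^{O(\sqrt{n/\ln n})}$.
\medskip

\noin{\bf Keywords:}
binary alphabet, most complex, product, reversal, star, state complexity, suffix-free, threshold graph
\end{abstract}

\section{Introduction}

We study how complex one suffix-free language can be under several operations at once, and how many letters this takes.
\smallskip

\noin{\bf Motivation}
A language is \emph{suffix-free} if none of its words is a proper suffix of another.
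The \emph{(quotient) complexity} $\kappa(L)$ of a regular language $L$ is the number of its left quotients, or equivalently the size of its minimal complete deterministic finite automaton (DFA).
For suffix-free $K$ and $L$ of complexities $m$ and $n$, Han and Salomaa~\cite{HaSa09} established the tight bounds
\[
\kappa(L^*)\le 2^{n-2}+1,\qquad \kappa(KL)\le (m-1)2^{n-2}+1,\qquad \kappa(L^R)\le 2^{n-2}+1 .
\]
Languages attaining a bound are its \emph{witnesses}.

For regular languages in general, one sequence of languages, called a \emph{most complex stream}, supplies witnesses for all the usual measures~\cite{Brz13}.
The main theorem of Brzozowski and Szyku{\l}a~\cite{BrSz17} is that the suffix-free class has no such stream: for $n\ge4$, a witness for star is never a witness for reversal.
The bifix-free class does have a most complex stream~\cite{FeSz17}, while the proper suffix-convex class does not~\cite{Sin18}.
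The theorem of~\cite{BrSz17} does not say how close a language can come to both bounds.
We answer this question exactly.
\smallskip

\noin{\bf Size of the Alphabet}
The measures are covered in~\cite{BrSz17} by two streams.
A ternary stream serves for star, product and boolean operations, and a quinary one for the rest.
A simpler ternary stream was later given by Brzozowski and Sinnamon~\cite{BrSi17}.

Cmorik and Jir\'askov\'a~\cite{CmJi12} showed that two letters suffice for star and do not suffice for reversal.
We know of no earlier determination of the growth rate of reversal in the binary case.
For product they came within one state of the bound when $m-2$ and $n-2$ are coprime, and the bound itself was reached in~\cite{BrSz17} for $m,n\ge6$ under the same condition.
Whether two letters suffice for all large $m$ and $n$ is posed as an open problem in~\cite{BrSz17}.
It is also conjectured there that the ternary stream has a minimal alphabet, unless this problem has a positive answer.
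We show that the answer is positive and that the alphabet is minimal all the same.
\smallskip

\noin{\bf Terminology and Notation}
We write $qw$ for the state reached from $q$ by a word $w$, and extend this notation to sets of states.
If a DFA accepts $L$, then $L[q]$ is the language accepted from its state $q$.
A state $q$ is \emph{empty} if $L[q]=\emp$, and $w$ \emph{kills} $q$ if $qw$ is empty.
In our constructions, all transitions that are not listed go to the empty state.

A \emph{stream} is a sequence of languages $L_n$ with $\kappa(L_n)=n$.
As in~\cite{BrSz17}, a \emph{dialect} of a language is obtained by permuting its alphabet, possibly after discarding all words that contain certain letters.
A stream may use its dialects as witnesses.

For a graph $G$, let $\cl(G)$ and $\ind(G)$ be its numbers of cliques and of independent sets.
The empty set and the singletons count as both.
The set of neighbours of a vertex $v$ is $N(v)$.
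\smallskip

\noin{\bf Contributions}
\begin{enumerate}
\item We find the exact trade-off between the complexities of star, product and reversal for all $m,n\ge3$ (Theorem~\ref{thm:tradeoff}). In particular, a witness for star has $\kappa(L^R)\le n$, and the maximum of $\min\{\kappa(L^*),\kappa(L^R)\}$ is $\Theta(\sqrt n\,2^{n/2})$.
\item We determine all pairs $m,n\ge3$ for which the bound for product has binary witnesses (Theorem~\ref{thm:product}).
\item We prove that no binary stream meets the bounds for both star and product (Theorem~\ref{thm:ternary}).
\item We show that reversal over two letters has complexity $2^{\,n-(\ln2+o(1))\sqrt{n/\ln n}}$ (Theorem~\ref{thm:reversal}), and that two letters realize the trade-off between star and reversal up to a subexponential factor (Theorem~\ref{thm:binarytradeoff}).
\end{enumerate}

\section{Colliding States}

Throughout, $L$ is a suffix-free language of complexity $n\ge3$, and $k=n-2$.
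Its minimal DFA has an empty state~\cite{HaSa09}, which we call $z$.
The initial state is $0$, the other states form the set $M=\{1,\dots,k\}$, and $F$ is the set of final states.
The first operand $K$ of a product is suffix-free of complexity $m\ge3$, and we use $0'$, $z'$ and $M'$ for its DFA.

\subsection{The Collision Graph}

If $u\ne\eps$, then $L[0v]\cap L[0uv]=\emp$ for every word $v$, since a common word $t$ would put both $vt$ and $uvt$ in $L$.
In particular, no non-empty word leads to $0$.
Also $\eps\notin L$, for otherwise $L=\{\eps\}$; hence $F\subseteq M$.
Every state of $M$ is reached by a non-empty word, so
\begin{equation}\label{eq:disjoint}
L[0v]\cap L[qv]=\emp\quad\text{for all } q\in M,\ v\in\Sig^*.
\end{equation}
Thus $0v\in M$ implies $0v\notin Mv$.

Following~\cite{BrSz17,BrSz18}, two states of $M$ \emph{collide} if, for some $v\in\Sig^+$, one of them is $0v$ and the other is in $Mv$.
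By~\eqref{eq:disjoint}, colliding states have disjoint languages.
So they are distinct, they are not both final, and no word sends both to the same state of $M$.
The \emph{collision graph} $G_L$ has vertex set $M$, and its edges are the colliding pairs.

For a language $U$ and a word $w$, let
\[
C_U(w)=\{0v\mid w=uv,\ u\in U,\ v\ne\eps\}\cap M,\qquad S(w)=\{q\mid qw\in F\}.
\]
For a letter $x$ we have
\begin{equation}\label{eq:step}
C_U(wx)=\begin{cases}(C_U(w)x\cup\{0x\})\cap M,&\text{if } w\in U;\\ C_U(w)x\cap M,&\text{otherwise.}\end{cases}
\end{equation}
For $w\ne\eps$, considering the factor that contains the last letter of $w$ gives
\begin{equation}\label{eq:quot}
w^{-1}(L^*)=\bigcup_{q\in C_{L^*}(w)}L[q]L^*,\qquad
w^{-1}(KL)=K[0'w]L\ \cup\bigcup_{q\in C_K(w)}L[q].
\end{equation}
In particular, a non-empty word $w$ is in $L^*$ if and only if $C_{L^*}(w)$ contains a final state.
For product, we say that $w$ \emph{reaches} the pair $(0'w,C_K(w))$.

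The set $S(xw)$ is the preimage of $S(w)$ under $x$.
The number of distinct sets $S(w)$ is the number of atoms of $L$, and it equals $\kappa(L^R)$; see~\cite{BrTa14}.

The next proposition counts the sets behind the arguments of~\cite{BrSz17}, where only complete and edgeless graphs were needed.

\begin{proposition}\label{prop:graph}
We have $\kappa(L^*)\le\cl(G_L)+1$, $\kappa(KL)\le(m-1)\cl(G_L)+1$, and $\kappa(L^R)\le\ind(G_L)+1$.
\end{proposition}
\begin{proof}
Two distinct states of $C_U(w)$ have the form $0v$ and $0uv$ with $u,v\ne\eps$, so they collide.
Hence $C_U(w)$ is a clique, and the first two bounds follow from~\eqref{eq:quot}; the extra quotient is the one by $\eps$.
If $0\in S(w)$, then $S(w)=\{0\}$ by~\eqref{eq:disjoint}.
Otherwise $S(w)$ is a subset of $M$ whose states all accept $w$, and so it is independent.
\qed
\end{proof}

\subsection{Threshold Graphs}

A \emph{threshold graph} is built by adding vertices one at a time, each either \emph{dominating} (adjacent to all earlier vertices) or \emph{isolated} (adjacent to none of them).
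Define
\[
\cP_0=\{(1,1)\},\qquad
\cP_{k+1}=\{(2\alpha,\beta+1),\ (\alpha+1,2\beta)\mid(\alpha,\beta)\in\cP_k\}.
\]
The two rules describe the effect of a dominating and of an isolated vertex.
Thus $\cP_k$ is the set of pairs $(\cl(G),\ind(G))$ for threshold graphs $G$ on $k$ vertices.

The following lemma comes from the work of Bal, Cutler and Pebody~\cite{BCP24}.
We include their compression argument in the form that we need.

\begin{lemma}[\cite{BCP24}]\label{lem:threshold}
For every graph $G$ on $k$ vertices there is $(\alpha,\beta)\in\cP_k$ with $\cl(G)\le\alpha$ and $\ind(G)\le\beta$.
Every $(\alpha,\beta)\in\cP_k$ satisfies $\alpha\beta\le(k+1)2^k$.
\end{lemma}
\begin{proof}
For vertices $x\ne y$, let $X=N(x)\setminus\{y\}$ and $Y=N(y)\setminus\{x\}$.
If neither set contains the other, change the edges at $x$ and $y$ so that these sets become $X\cap Y$ and $X\cup Y$.
Cliques and independent sets containing both or neither of $x,y$ are preserved.
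If $T$ avoids $x$ and $y$, then the number of cliques among $T\cup\{x\}$ and $T\cup\{y\}$ does not decrease, and the same holds for independent sets.
The sum of squared degrees increases, so the process ends with a graph in which $X$ and $Y$ are always nested.

In that graph let $x$ have maximum degree.
If a non-neighbour $y\ne x$ of $x$ had a neighbour $u$, nestedness would give $\deg u>\deg x$.
So some vertex is adjacent to all others or to none.
Removing it and repeating shows that the graph is a threshold graph.

The last claim follows by induction and symmetry: since $\alpha\le2^k$, we have $2\alpha(\beta+1)\le(k+1)2^{k+1}+2^{k+1}$.
\qed
\end{proof}

\section{Witnesses for the Trade-off}

We show that each threshold graph yields a language for which all three bounds of Proposition~\ref{prop:graph} are attained together.

\begin{definition}\label{def:G}
Let $G$ be a threshold graph on $M$.
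Let $f$ be its last dominating vertex and $g$ its last isolated vertex, where the first vertex counts as both.
The DFA of $L_G$ has states $M\cup\{0,z\}$, initial state $0$, final state $f$, and the following letters:
\begin{itemize}
\item $c_v$, for $v\in M$, sends $0$ to $v$ and fixes the states of $N(v)$;
\item $r_v$, for $v\in M$, sends $v$ to $g$ and fixes the states of $M\setminus(N(v)\cup\{v\})$;
\item $d_v$, for $v\in\{f,g\}$, fixes the states of $M\setminus\{v\}$;
\item $b$ sends $g$ to $f$;
\item $a$ and $e$ fix the states of $M$.
\end{itemize}
The DFA of $K_G$ has the same alphabet, $M'=\{1',\dots,(m-2)'\}$, and final state $1'$.
In it, $e$ sends $0'$ to $1'$, $a$ permutes $M'$ in one cycle, and every other letter fixes the states of $M'$.
\end{definition}

\begin{theorem}[Star, Product, Reversal]\label{thm:tradeoff}
Let $m,n\ge3$.
\begin{enumerate}
\item For every suffix-free $L$ of complexity $n$ there is $(\alpha,\beta)\in\cP_{n-2}$ such that
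\[
\kappa(L^*)\le\alpha+1,\qquad \kappa(KL)\le(m-1)\alpha+1,\qquad \kappa(L^R)\le\beta+1
\]
for all suffix-free $K$ of complexity $m$.
\item For every $(\alpha,\beta)\in\cP_{n-2}$ there are suffix-free $K$ and $L$ of complexities $m$ and $n$, over at most $2n+1$ letters, for which all three inequalities are equalities.
\end{enumerate}
\end{theorem}

The first claim follows from Proposition~\ref{prop:graph} and Lemma~\ref{lem:threshold}.
For the second, choose a threshold graph $G$ with $\cl(G)=\alpha$ and $\ind(G)=\beta$, and put $K=K_G$ and $L=L_G$.
The vertices added after $f$ have no neighbours, and those added after $g$ are adjacent to all other vertices.
Hence a clique of size at least two remains a clique when $f$ is added to it, and an independent set of size at least two remains independent when $g$ is added.

Let $t_g=b$, and let $t_v=d_gr_vb$ for $v\in M\setminus\{g\}$.
Then $S(t_v)=\{v\}$ for all $v\in M$.
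Every word of $L$ begins with a letter $c_u$, and no $t_v$ contains such a letter.

\begin{proposition}
The languages $K$ and $L$ are suffix-free of complexities $m$ and $n$, and $G_L=G$.
\end{proposition}
\begin{proof}
The letter $e$ occurs in each word of $K$ exactly once, at the beginning, so $K$ is suffix-free.
The powers of $a$ distinguish the states of $M'$, and only $0'$ accepts $e$.

In the DFA of $L$, each state $v\in M$ is reached by $c_v$ and is the only state accepting $t_v$.
Only $0$ accepts $c_f$, so the DFA is minimal.

We claim that if $u,w\ne\eps$ and $0w,0uw\in M$, then $0w$ and $0uw$ are adjacent in $G$.
If $w$ is a letter, it is some $c_v$, and the claim holds by definition.
The induction step holds because a letter that kills neither end of an edge fixes both ends.
So $0w$ and $0uw$ are never both equal to $f$, and $L$ is suffix-free.
The claim also gives $G_L\subseteq G$, and the letters $c_v$ make every edge of $G$ colliding.
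\qed
\end{proof}

\subsection{Reversal}

We have $S(c_f)=\{0\}$, $S(d_gb)=\emp$ and $S(t_v)=\{v\}$.
If $g\in S(w)$ and $S(w)\cup\{v\}$ is independent, then $S(r_vw)=S(w)\cup\{v\}$.
Starting from $S(b)=\{g\}$, we thus obtain all independent sets containing $g$.
Since $S(d_gw)=S(w)\setminus\{g\}$ for these sets, we obtain all the others too.
Hence $\kappa(L^R)=\beta+1$.

\subsection{Star}

Write $C=C_{L^*}$.
We have $C(c_v)=\{v\}$.
By~\eqref{eq:step}, if $f\in C(w)$, $v\notin C(w)$, and $C(w)\cup\{v\}$ is a clique, then $C(wc_v)=C(w)\cup\{v\}$.
So all cliques containing $f$ occur.
The letter $d_f$ deletes $f$, so all cliques occur.

By~\eqref{eq:quot}, for $w\ne\eps$ the word $t_v$ is in $w^{-1}(L^*)$ if and only if $v\in C(w)$.
Hence different cliques give different quotients.
The empty clique gives the empty quotient, whereas $L^*$ is non-empty and contains no $t_v$.
Therefore $\kappa(L^*)=\alpha+1$.

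\subsection{Product}

For a clique $C=\{v_1,\dots,v_j\}$, the word $ec_{v_1}\cdots c_{v_j}$ reaches $(1',C)$.
Appending a power of $a$, or the letter $e$, reaches $(p,C)$ for any $p\in M'\cup\{z'\}$.

The quotient given by $(p,C)$ contains $t_v$ if and only if $v\in C$.
It contains $a^ic_f$ if and only if $pa^i=1'$, because $c_f$ sends no state of $M$ to $f$.
So the quotient determines both $C$ and $p$.
None of these quotients contains the word $ec_f\in KL$.
Hence $\kappa(KL)=(m-1)\alpha+1$, and Theorem~\ref{thm:tradeoff} is proved.

\subsection{The Shape of the Trade-off}

\begin{corollary}\label{cor:shape}
Let $n\ge3$.
\begin{enumerate}
\item Every suffix-free $L$ of complexity $n$ satisfies
\[
(\kappa(L^*)-1)(\kappa(L^R)-1)\le(n-1)2^{n-2},
\]
and the same holds with $(\kappa(KL)-1)/(m-1)$ in place of $\kappa(L^*)-1$.
\item If $L$ is a witness for star or a second witness for product, then $\kappa(L^R)\le n$.
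If $L$ is a witness for reversal, then $\kappa(L^*)\le n$ and $\kappa(KL)\le(m-1)(n-1)+1$.
These bounds are attained.
\item For every real $x$ with $n-1\le x\le2^{n-2}$, some suffix-free $L$ of complexity $n$ has
$\kappa(L^*)-1\ge x$ and $\kappa(L^R)-1\ge(n-1)2^{n-2}/(4x)$.
\item The maximum of $\min\{\kappa(L^*),\kappa(L^R)\}$ over suffix-free $L$ of complexity $n$ is $\Theta(\sqrt n\,2^{n/2})$.
\end{enumerate}
\end{corollary}
\begin{proof}
Claim 1 follows from Theorem~\ref{thm:tradeoff} and Lemma~\ref{lem:threshold}, and it implies the bounds in Claim 2.
They are attained because $(2^k,k+1)$ and $(k+1,2^k)$ are in $\cP_k$.

For Claim 3, note that for $0\le j\le k$ the set $\cP_k$ contains
\[
A_j=\bigl((j+1)2^{k-j},\ 2^j+k-j\bigr)\quad\text{and}\quad B_j=\bigl(2^j+k-j,\ (j+1)2^{k-j}\bigr).
\]
Consider the list $A_k,A_{k-1},\dots,A_{\lceil k/2\rceil},B_{\lceil k/2\rceil},\dots,B_{k-1},B_k$.
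Each pair in it has $\alpha\beta\ge(k+1)2^{k-1}$.
The first coordinate starts at $k+1$, ends at $2^k$, and at most doubles in each step.
So the first pair with $\alpha\ge x$ has $\alpha\le2x$, and Theorem~\ref{thm:tradeoff} gives the required language.

Claim 4 follows from Claims 1 and 3 with $x=\sqrt{(n-1)2^{n-2}}$.
\qed
\end{proof}

Since $n<2^{n-2}+1$ for $n\ge4$, Claim 2 contains the non-existence theorem of~\cite{BrSz17}.

\section{Binary Witnesses for Product}

From now on $\Sig=\{a,b\}$.

\begin{definition}\label{def:product}
For $n\ge3$, let $L_n=(ba^*)^{n-2}$.
In its DFA, $a$ fixes the states of $M$, $b$ acts as $0\to1\to\dots\to k$, and $k$ is final.
For $m\ge5$ and $h=m-2$, the DFA of $K_m$ has $M'=\{1',\dots,h'\}$, final state $h'$, and transitions
\begin{itemize}
\item $a\colon\ 1'\to2'\to\dots\to h'$;
\item $b\colon\ 0'\to h',\quad h'\to1',\quad (h-1)'\to1'$.
\end{itemize}
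\end{definition}

\begin{theorem}[Product: Binary Case]\label{thm:product}
Let $m,n\ge3$.
There are binary suffix-free languages $K$ and $L$ of complexities $m$ and $n$ with $\kappa(KL)=(m-1)2^{n-2}+1$ if and only if $m\ge5$ or $n=3$.
For $m\ge5$ one can take $K_m$ and $L_n$.
\end{theorem}

\begin{theorem}[Star and Product Need Three Letters]\label{thm:ternary}
For $m,n\ge4$, a binary suffix-free language of complexity $m$ that meets the bound for star is never the first operand in a binary pair meeting the bound $(m-1)2^{n-2}+1$ for product.
Consequently, no binary stream, even with its dialects, meets both bounds.
\end{theorem}

\subsection{Meeting the Bound}

\begin{proof}[of Theorem~\ref{thm:product}, sufficiency]
Each word of $L_n$ begins with $b$ and has exactly $k$ occurrences of $b$.
So $L_n$ is suffix-free, and its DFA is clearly minimal.

Let $m\ge5$.
All states of $K_m$ are reachable, the only power of $a$ accepted from $p'\in M'$ is $a^{h-p}$, and $0'$ accepts $b$ but no power of $a$.
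Hence this DFA is minimal too.
Suppose that $v,uv\in K_m$ with $u\ne\eps$.
Then $v$ begins with $b$, and after this letter the two runs are in $h'$ and $1'$.
The word $v$ cannot end here, as $1'$ is not final.
It cannot continue either, since $a$ kills $h'$ and $b$ kills $1'$.
Thus $K_m$ is suffix-free.

For $S\subseteq M$, let $S^+=\{q+1\mid q\in S,\ q<k\}$.
The letter $a$ never changes the second component of a pair.
By~\eqref{eq:step},
\[
(1',S)\xrightarrow{\ a^{h-2}b\ }(1',S^+),\qquad (1',S)\xrightarrow{\ a^{h-1}b\ }(1',S^+\cup\{1\}).
\]
So $bb$, followed by $k$ blocks of these two kinds, reaches $(1',S)$ for any prescribed $S\subseteq M$.
Powers of $a$ then reach all pairs $(p,S)$ with $p\in M'\cup\{z'\}$.

Every word of $K_m[p]L_n$ has at least $k$ occurrences of $b$, while the words of $L_n[q]$ have exactly $k-q$.
Hence the quotient given by $(p,S)$ contains $b^{k-q}$, for $q\in M$, if and only if $q\in S$.
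It contains $a^ib^k$ if and only if $pa^i=h'$.
These quotients are therefore pairwise distinct.
Each of them is empty or contains a word with at most $k$ occurrences of $b$, and neither is true of $K_mL_n$.
This gives $(m-1)2^k+1$ quotients.

It remains to treat $n=3$ and $m\in\{3,4\}$, with $L=ba^*$.
For $K=ab^*$, the product $ab^+a^*$ has five quotients.
For $K=aa(ba)^*$ and $U=(ba)^*ba^*$, the product has the seven quotients
$aaU$, $aU$, $U$, $aU\cup a^*$, $U\cup a^*$, $a^*$ and $\emp$.
\qed
\end{proof}

\subsection{Obstructions}

By~\eqref{eq:quot}, if $KL$ meets the bound, then every pair $(p,S)$ with $p\ne0'$ and $S\subseteq M$ is reached.

\begin{lemma}\label{lem:obstruction}
Let $m,n\ge4$.
Suppose that $K$ and $L$ are binary, $KL$ meets the bound, and $K$ has only one final state $f$.
Then the letters can be named $x$ and $y$ so that, with $r=fx$:
\begin{enumerate}
\item the states $r,ry,\dots,ry^{m-3}$ are all the states of $M'$, and $ry^{m-2}=z'$;
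\item $gx=r$ for some $g\in M'\setminus\{f\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $C=C_K$, and call a letter $x$ \emph{entering} if $0x\in M$.
For such a letter $0x\notin Mx$, so by~\eqref{eq:step},
\begin{equation}\label{eq:enter}
0x\in C(wx)\quad\text{if and only if}\quad 0'w=f.
\end{equation}
A letter that is not entering cannot increase the size of $C(w)$.

Suppose $C(w)=M$.
Then $w=w_1xw_2$, where $x$ is the last entering letter in $w$.
We must have $C(w_1x)=M$, so $0'w_1=f$ by~\eqref{eq:enter}, and $0'w=fxw_2$.
If both letters were entering, $w_2$ would be empty and $0'w$ would take at most two values, whereas $m-1\ge3$ values are required.
So exactly one letter $x$ is entering.
If $y$ is the other letter, every state of $M'\cup\{z'\}$ has the form $fxy^i$.
Since $z'y=z'$, Claim 1 follows.
In particular $r\in M'$ and $r\notin M'y$.

As $n\ge4$, there is $q\in M\setminus\{0x\}$.
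Take a word $w$ reaching $(r,\{q\})$.
Since $C(w)\ne\emp$, we have $|w|\ge2$, so the last letter of $w$ is read in a state $g\in M'$.
This letter is $x$, because $r\notin M'y$.
Thus $gx=r$, and $g\ne f$ by~\eqref{eq:enter}.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:ternary}]
If $K$ meets the bound for star, then $G_K$ is complete by Proposition~\ref{prop:graph}.
So $K$ has one final state, and no letter sends two states of $M'$ to the same state of $M'$.
By Lemma~\ref{lem:obstruction}(2), $KL$ cannot meet the bound.

As for dialects, permuting the letters does not affect the complexity of star.
Discarding a letter leaves a unary suffix-free language, which has at most one word.
For such a language $U$, the sets $C_U(w)$ and $C_{U^*}(w)$ have at most one element, so $U$ is neither a first witness for product nor a witness for star.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:product}, necessity]
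Let $m\in\{3,4\}$ and $n\ge4$, and suppose that the bound is met.
Choose a letter $\sigma$ with $0'\sigma\in M'$.

Assume first that all states of $M'$ are final.
Then no two of them collide, so $\sigma$ kills all of $M'$.
If the other letter $y$ also has $0'y\in M'$, then the words of $K$ have length one, and $C_K(w)=\emp$ for $w\in K$.
Otherwise every $w\in K$ has the form $\sigma y^i$, and all its non-empty prefixes are in $K$.
Then $C_K(w)=\{0y,\dots,0y^i\}\cap M$.
In both cases the sets $C_K(w)$ with $w\in K$ form a chain.
So $(1',\{1\})$ and $(1',\{2\})$ are not both reached, a contradiction.

In the remaining case $m=4$ and there is one final state.
By Lemma~\ref{lem:obstruction}, $M'=\{r,ry\}$ and $x$ sends both states to $r$, so they do not collide.
If $\sigma=x$, then $0'xx=r\in M'xx$, contrary to~\eqref{eq:disjoint}.
If $\sigma=y$, then $0'y\ne ry$ for the same reason.
So $0'y=r$, and $r$ collides with $ry$, again a contradiction.
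\qed
\end{proof}

\section{Binary Witnesses for Reversal}

Let $R(n)$ be the maximum of $\kappa(L^R)$ over binary suffix-free languages $L$ of complexity $n$.

\begin{theorem}[Reversal: Binary Case]\label{thm:reversal}
As $n\to\infty$,
\[
R(n)=2^{\,n-(\ln2+o(1))\sqrt{n/\ln n}}.
\]
\end{theorem}

\begin{theorem}[Trade-off: Binary Case]\label{thm:binarytradeoff}
There is a constant $A$ with the following property.
For all integers $n\ge3$ and $r,s\ge0$ with $r+s\le n-A\sqrt{n/\ln n}$, some binary suffix-free $L$ of complexity $n$ has $\kappa(L^*)\ge2^r$ and $\kappa(L^R)\ge2^s$.
\end{theorem}

By Corollary~\ref{cor:shape}, $r+s\le n+\log_2n$ is necessary over any alphabet.
By Theorem~\ref{thm:reversal}, the order of the error term in Theorem~\ref{thm:binarytradeoff} cannot be reduced for $r=0$.

We use the prime number theorem, its consequence $\sum_{p\le\xi}p\sim\xi^2/(2\ln\xi)$, and Landau's theorem~\cite{Lan03}: the largest order $g(n)$ of a permutation of $n$ points satisfies $\ln g(n)\sim\sqrt{n\ln n}$.
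Using cycles of coprime lengths to obtain many transformations from one letter is a classical device; see~\cite{Chr86,HoKo04,KLS05}.

\subsection{Upper Bound}

Let $\delta$ be the larger of the two numbers $|M\setminus Mx|$, $x\in\Sig$.
Some letter has $0x\in M\setminus Mx$, so $\delta\ge1$.
We prove one bound that is useful when $\delta$ is large and another for when it is small.

\begin{lemma}\label{lem:upper}
Let $\lambda=\log_2(n+g(n))$ and $d=\lfloor k/(\delta+1)\rfloor$.
Then $\kappa(L^R)\le2^{n+\lambda-\delta}$ and $\kappa(L^R)\le2^{n-d}$.
\end{lemma}
\begin{proof}
Each set $S(w)$ is $\{0\}$ or a subset of $M$.

Let $x$ be a letter with $|Mx\cap M|=k-\delta$, and let $y$ be the other letter.
The words $y^i$, $i\ge0$, induce at most $n+g(n)=2^\lambda$ transformations.
Every other word has the form $y^ixu$, and $S(y^ixu)\cap M$ is determined by the transformation of $y^i$ and the set $S(u)\cap Mx\cap M$.
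Hence $\kappa(L^R)\le1+2^\lambda(1+2^{k-\delta})\le2^{n+\lambda-\delta}$.

For every $X\subseteq M$ and every letter $\sigma$ we have $|X\sigma\cap M|\ge|X|-\delta$.
Therefore $|M\setminus Mu|\le|u|\delta$ for every word $u$.
List $M$ as $q_1,\dots,q_k$ in order of distance from $0$.
Then $q_t=0u$ for a word $u$ of length at most $t$.
By~\eqref{eq:disjoint}, a set $S(w)$ containing $q_t$ lies in $M\setminus Mu$, so there are at most $2^{t\delta}$ such sets.
At most $2^{k-d}$ subsets of $M$ avoid $q_1,\dots,q_d$.
Since $\delta\ge1$ and $d\delta\le k-d$,
\[
\kappa(L^R)\le1+2^{k-d}+\sum_{t=1}^d2^{t\delta}\le1+3\cdot2^{k-d}\le2^{n-d}.
\]
\qed
\end{proof}

By Landau's theorem, $\lambda\sim\sqrt{n\ln n}/\ln2$.
If $\delta\ge\lambda+\sqrt n$, the first bound gives $\kappa(L^R)\le2^{n-\sqrt n}$.
Otherwise $d\ge(\ln2-o(1))\sqrt{n/\ln n}$, and we use the second.
This proves the upper bound in Theorem~\ref{thm:reversal}.

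\subsection{Lower Bound}

We need a DFA in which a short power of $b$ kills every state, although most sets of states can be kept alive while all other states are killed one at a time.

\begin{lemma}\label{lem:eraser}
For every sufficiently large $N$ there are an integer $j=j(N)\sim\ln2\,\sqrt{N/\ln N}$ and a binary DFA with state set $P\cup\{z\}$, where $|P|=N$, $z$ is empty, and all states of $P$ are final, such that:
\begin{enumerate}
\item $a$ permutes $P$, and $b^j$ kills every state;
\item all states of $P$ are reachable;
\item at least $2^{N-1}$ subsets of $P$, including all singletons, have the form $S(w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textit{Parameters.}
Let $\xi$ be the largest integer such that the primes up to $\xi$ have sum at most $N$; then $\xi\sim\sqrt{N\ln N}$.
We use the primes $p$ with $\xi/\ln\xi<p\le\xi$.
Their number $\rho$ satisfies $\rho\sim\xi/\ln\xi\sim2\sqrt{N/\ln N}$.
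Put
\[
\ell=\left\lfloor\log_2\frac{\xi}{\ln^4\xi}\right\rfloor,\qquad \delta=\rho\ell,\qquad j=\lceil N/\delta\rceil.
\]
Then $\delta\sim\xi/\ln2$ and $j\sim\ln2\,\sqrt{N/\ln N}$.
For large $N$ we have $3\le j\le\rho$, and $p>2\ell$ for each of our primes.

\smallskip\noin\textit{The letter $a$.}
For each $p$, let $P$ contain its own copy $Z_p$ of the integers modulo $p$, on which $a$ adds $1$.
The remaining states of $P$ are fixed by $a$.
By the Chinese remainder theorem, powers of $a$ rotate the cycles $Z_p$ independently.

Let $D$ consist of the states $0,\dots,\ell-1$ of all cycles, and $E$ of the states $-\ell,\dots,-1$ of all cycles.
These sets are disjoint, both have size $\delta$, and $Ea^\ell=D$.
Call the states $-1$ and $\ell$ of each cycle \emph{gates}.
There are $\rho$ gates in $E$ and $\rho$ gates outside $D\cup E$.

\smallskip\noin\textit{The letter $b$.}
List $P$ as $s_0,\dots,s_{N-1}$, with $D$ first and $E$ last, so that $s_{h\delta}$ is a gate for $h=1,\dots,j-1$.
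This is possible because $j\le\rho$ and $(j-2)\delta<N-\delta\le(j-1)\delta<N$.
Define the \emph{levels} $V_h=\{s_i\mid\lfloor i/\delta\rfloor=h\}$ for $0\le h<j$; thus $V_0=D$.

Call a bijection $\tau\colon P\setminus D\to P\setminus E$ \emph{admissible} if $V_h\tau\subseteq V_{h-1}$ for all $h\ge1$.
The map $s_i\mapsto s_{i-\delta}$ is an example.
For admissible $\tau$, the composition $\pi=\tau a^\ell$ is a permutation of $P\setminus D$.
Choose $\tau$ so that $\pi$ has as few cycles as possible.
If two states of one level lay in different cycles of $\pi$, exchanging their images under $\tau$ would merge these cycles and keep $\tau$ admissible.
Hence each $V_h$ with $h\ge1$ lies in one cycle of $\pi$, and so \emph{every cycle of $\pi$ contains a gate}.

Let $b$ kill $D$ and act as $\tau$ on $P\setminus D$.
Then Claim 1 holds, and the word $v=ba^\ell$ kills $D$ and acts as $\pi$ on $P\setminus D$.

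\smallskip\noin\textit{Reachability.}
Take the initial state in $V_1$.
Powers of $v$ reach all of $V_1$, and $V_1b=D$ since $|V_1|=\delta$.
From $D$, powers of $a$ reach all gates.
From the gates, powers of $v$ reach all of $P\setminus D$.
This proves Claim 2.

\smallskip\noin\textit{Killing states one at a time.}
Call $T\subseteq P$ \emph{good} if each cycle $Z_p$ has $\ell$ consecutive states outside $T$.
All singletons are good.
We show that every good set $T$ has the form $S(w)$.

Call $w$ \emph{safe} if $T\subseteq S(w)$ and $Pw\cap D=\emp$.
There is $i$ with $Ta^i\cap D=\emp$, and then $a^iv$ is safe.
Suppose that $w$ is safe and $q\in S(w)\setminus T$.
For some $t$, the state $qwv^t$ is a gate.
Choose $i$ so that $a^i$ rotates the cycle of this gate by one step, moving the gate into $D$, and fixes all states outside that cycle.
This gate is the only state of $P\setminus D$ that $a^i$ sends into $D$.
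Both letters are injective on the states that they do not kill.
Hence $w'=wv^ta^iv$ is safe and $S(w')=S(w)\setminus\{q\}$.
Repeating this step gives a word $w$ with $S(w)=T$.

\smallskip\noin\textit{Counting.}
Choose $T\subseteq P$ uniformly at random.
The cycle $Z_p$ contains $\lfloor p/\ell\rfloor$ disjoint intervals of length $\ell$.
The probability that $T$ meets all of them is at most
\[
\exp\bigl(-\lfloor p/\ell\rfloor2^{-\ell}\bigr)\le\exp\bigl(1-\ln2\cdot\ln^2\xi\bigr),
\]
because $p>\xi/\ln\xi$, $\ell\le\log_2\xi$ and $2^{-\ell}\ge(\ln^4\xi)/\xi$.
There are at most $\xi$ cycles, so $T$ is good with probability tending to $1$.
This proves Claim 3.
\qed
\end{proof}

Let $X_N$ be the language of this DFA.
For $J\ge j(N)$, consider $L=b^JaX_N$.
No word of $X_N$ has the factor $b^J$, so $b^J$ occurs in a word of $L$ only as a prefix.
Thus $L$ is suffix-free.

A DFA for $L$ consists of $P\cup\{z\}$ and $J+1$ non-final states, reached by $\eps,b,\dots,b^J$.
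These new states are distinguished from one another by words in $b^*a$, and the states of $P$ by the singletons in Lemma~\ref{lem:eraser}(3).
Hence $\kappa(L)=N+J+2$.
The sets $S(w)\cap P$ take at least $2^{N-1}$ values, so $\kappa(L^R)\ge2^{N-1}$.

Given $\eta>0$ and a large $n$, take $J=\lceil(\ln2+\eta)\sqrt{n/\ln n}\,\rceil$ and $N=n-J-2$.
Then $J\ge j(N)$, and so $R(n)\ge2^{n-J-3}$.
This completes the proof of Theorem~\ref{thm:reversal}.

\subsection{Star and Reversal Together}

\begin{proof}[of Theorem~\ref{thm:binarytradeoff}]
Suppose Lemma~\ref{lem:eraser} holds for $N\ge N_0$.
Let $N=\max\{s+1,N_0\}$, $j=j(N)$ and $h=n-N-2j-5$.
If $A$ is large enough, the hypothesis implies $h\ge r+1$.

To the DFA of $b^jaX_N$ add states $q_1,\dots,q_{h+1}$ and $t_0,\dots,t_{j+1}$, of which only $t_{j+1}$ is final, with transitions
\begin{itemize}
\item $a\colon\ 0\to q_1\to\dots\to q_{h+1},\quad t_1\to t_1,\quad t_{j+1}\to t_0$;
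\item $b\colon\ q_i\to q_i$ for $i\le h$, \quad $q_{h+1}\to t_0\to t_1\to\dots\to t_{j+1}$.
\end{itemize}
This DFA has $n$ states, all reachable.
It accepts $L=Y\cup b^jaX_N$, where $Y$ is the set of words leading from $0$ to $t_{j+1}$.

Each letter is injective on the transitions just listed, and none of them enters $0$.
Hence $Y$ is suffix-free, and the new states have disjoint non-empty languages.
Every word of $Y$ ends in $ab^i$ with $i\ge j$.
Every word of $b^jaX_N$ contains $a$ but not the factor $ab^j$.
So no word of one part is a suffix of a word of the other, and $L$ is suffix-free.

Each non-empty old state accepts a word ending in $a$, and no new state does.
The old states other than $0$ keep their languages, and these are disjoint from $L$ by suffix-freeness.
Thus $\kappa(L)=n$.
As before, $\kappa(L^R)\ge2^{N-1}\ge2^s$.

Write $C=C_{L^*}$.
We have $C(a^{h+1}b^2)=\{t_1\}$.
If $C(w)=\{t_1\}\cup T$ with $T\subseteq\{q_1,\dots,q_{h-1}\}$, then~\eqref{eq:step} gives
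\[
C(wa)=\{t_1\}\cup Ta,\qquad C(wb^jab)=\{t_1\}\cup Ta\cup\{q_1\}.
\]
Using $h$ blocks from $\{a,\,b^jab\}$, we obtain $\{t_1\}\cup T$ for every $T\subseteq\{q_1,\dots,q_h\}$.

For $1\le i\le h$, let $w_i=a^{h+1-i}b^{j+2}$.
The state $q_i$ accepts $w_i$, and no other state among $q_1,\dots,q_h$ accepts a prefix of $w_i$.
The only prefix of $w_i$ accepted from $t_1$ leaves the remainder $b^2$, which is not in $L^*$.
By~\eqref{eq:quot}, the quotient given by $\{t_1\}\cup T$ contains $w_i$ if and only if $q_i\in T$.
Hence $\kappa(L^*)\ge2^h\ge2^r$.
\qed
\end{proof}

\section{Conclusions}

The conflict between star and reversal found in~\cite{BrSz17} is exponentially strong.
Every suffix-free language misses one of the two bounds by a factor $\Omega(2^{n/2}/\sqrt n)$, and the sets $\cP_{n-2}$ describe exactly what can be achieved.

The alphabets of the two streams of~\cite{BrSz17} are both optimal.
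Five letters are needed for the largest syntactic semigroup when $n\ge6$~\cite{BrSz18}, and three are needed for star and product by Theorem~\ref{thm:ternary}.
This is so even though star and product each have binary witnesses for all large $m$ and $n$.

We have not determined the exact complexity of binary product for $m\in\{3,4\}$ and $n\ge4$.
We also do not know whether the witnesses of Theorem~\ref{thm:tradeoff} can be chosen over a fixed alphabet, or whether the error term of Theorem~\ref{thm:binarytradeoff} is necessary when $r$ and $s$ are both linear in $n$.

\end{document}
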